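\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theory}{Theorem}
\renewcommand{\thetheory}{\Alph{theory}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}
\title[Fock projections without doubling]{Two weight inequalities for Fock projections in several variables without doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximal Fock projection on $\C^n$ from $L^p(\sigma)$ to $L^q(\omega)$, where $\sigma$ and $\omega$ are arbitrary measures. If $q>np$ or $p'>nq'$, we prove that it is bounded if and only if a joint Muckenhoupt condition holds over pairs of polar ellipsoids. This is equivalent to a minimax condition on the two Berezin transforms, whose vanishing version characterizes compactness. The threshold $n$ comes from the upper bound theorem for convex polytopes. It is optimal on $\C$ and $\C^2$, and optimal within a factor $3/2$ in every dimension. The same condition characterizes boundedness for $p=q\le2$ when the target measure is log-concave. For a class of target weights containing the doubling and Gaussian ones, it characterizes boundedness of the Fock projection itself.
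\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the two weight problem for Fock projections on $\C^n$. Fix $\alpha>0$ and let $dv$ be Lebesgue measure. For $1<p<\infty$ and a weight $w$, the space $L^p_{\alpha,w}$ is normed by
$$\|f\|^p_{L^p_{\alpha,w}}=\int_{\C^n}|f(z)|^pe^{-\frac{p\alpha}{2}|z|^2}w(z)dv(z).$$
The Fock projection is
$$P_\alpha f(z)=\Big(\frac\alpha\pi\Big)^n\int_{\C^n}f(u)e^{\alpha\langle z,u\rangle-\alpha|u|^2}dv(u).$$
The maximal Fock projection $P^+_\alpha$ is obtained by taking the modulus of the kernel, and the Toeplitz operator with symbol $\varphi$ is $T_\varphi f=P_\alpha(\varphi f)$.

The unweighted theory is in \cite{JPR,Zh}, and pairs of Gaussian weights are treated in \cite{BEY}. The one weight problem was solved by Isralowitz \cite{Is} and, for $p=1$, by Cascante, F\`abrega and Pel\'aez \cite{CFP}. Chen obtained a two weight theorem under a doubling hypothesis. Write $Q_r(z)$ for the cube with center $z$ and side $r$, and call $w$ $r$-doubling if $w(Q_{2r}(z))\le Cw(Q_r(z))$ for all $z$.

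\begin{theory}[\cite{Ch}]\label{chen}
Let $1<p<\infty$, let $\rho$ be a weight and let $w$ be an $r$-doubling weight. Then $P_\alpha:L^p_{\alpha,\rho}\to L^p_{\alpha,w}$ is bounded if and only if
$$\sup_{z\in\C^n}\Big(\int_{Q_r(z)}w\,dv\Big)^{1/p}\Big(\int_{Q_r(z)}\rho^{-p'/p}dv\Big)^{1/p'}<\infty .$$
\end{theory}

Chen's proof applies equally to $P^+_\alpha$. He also observed that the cube condition is not sufficient without doubling, even for Gaussian weights. Our aim is to find the Muckenhoupt condition that replaces it, and the exponents for which this condition works with no assumption on the weights.

By a measure we mean a nonzero positive Borel measure that is finite on compact sets. Put $G_z(u)=e^{-\frac\alpha2|z-u|^2}$ and
$$\cP_\sigma f(z)=\int f(u)G_z(u)e^{i\alpha\operatorname{Im}\langle z,u\rangle}d\sigma(u),\qquad \cP^+_\sigma f(z)=\int f(u)G_z(u)d\sigma(u).$$
These operators are always considered from $L^p(\sigma)$ to $L^q(\omega)$, with $1<p,q<\infty$. When $d\sigma=\rho^{-p'/p}dv$ and $d\omega=w\,dv$, they are isometrically equivalent to constant multiples of $P_\alpha,P^+_\alpha:L^p_{\alpha,\rho}\to L^q_{\alpha,w}$. The choice $d\sigma=|\varphi|^{p'}\rho^{-p'/p}dv$ gives $T_\varphi$.

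We use two characteristics of the pair $(\omega,\sigma)$. For a closed ellipsoid $E\subset\C^n=\R^{2n}$ centered at $0$, let $E^\circ$ be the set of $u$ with $\alpha|\operatorname{Re}\langle z,u\rangle|\le1$ for all $z\in E$. Define
$$\sA=\sup_{z,u,E}\ e^{\frac\alpha2|z-u|^2}\,\|G_u\chi_{z+E}\|_{L^q(\omega)}\,\|G_z\chi_{u+E^\circ}\|_{L^{p'}(\sigma)}.$$
Taking $z=u$ and $E$ a fixed ball gives the cube condition. Next, let $\sB\in(0,\infty]$ be the least constant such that
$$\|G_z\|_{L^{p'}(\sigma)}\le\sB\,\sup_{u\in\C^n}\frac{G_z(u)}{\|G_u\|_{L^q(\omega)}},\qquad z\in\C^n.$$
The norms here are powers of Berezin transforms of $\sigma$ and $\omega$. When they are finite,
$$\sB=\sup_{z\in\C^n}\beta(z),\qquad \beta(z):=\inf_{u\in\C^n}e^{\frac\alpha2|z-u|^2}\|G_z\|_{L^{p'}(\sigma)}\|G_u\|_{L^q(\omega)} .$$
Our main result is the following.

\begin{theorem}\label{main1}
Suppose that $q>np$ or $p'>nq'$, and let $\sigma,\omega$ be any measures on $\C^n$. Then $\cP^+_\sigma$ is bounded if and only if $\sA<\infty$. Moreover,
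$$\|\cP^+_\sigma\|\asymp\sA\asymp\sB,$$
with constants depending only on $n,p,q$.
\end{theorem}

In this range $\sA<\infty$ is therefore sufficient for the boundedness of $P_\alpha$ and $T_\varphi$ between arbitrary weighted spaces. It is also necessary for their Banach space valued extensions; see Remark \ref{vector}.

For the proof we attach to each $f\in L^p(\sigma)$ a probability measure on $\R^{2n+1}$, and sample $N$ points from it. The upper bound theorem for polytopes implies that half-spaces cut off only $O(N^n)$ simplices from the sample. This lets us dominate $\cP^+_\sigma f$, one level at a time, by that many moduli of reproducing kernels.

The second result describes compactness.

\begin{theorem}\label{main2}
Suppose that $q>np$ or $p'>nq'$, and that $G_z\in L^{p'}(\sigma)\cap L^q(\omega)$ for all $z$. Then $\cP^+_\sigma$ is compact if and only if $\beta(z)\to0$ as $|z|\to\infty$.
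\end{theorem}

The restriction on the exponents is a real feature of the problem.

\begin{theorem}\label{main3}
In each of the following cases, where $k\ge2$ is an integer, there are measures on $\C^n$ for which $\sA<\infty$ and $\cP^+_\sigma$ is unbounded:
\begin{enumerate}
\item $q\le p$;
\item $q<kp$, $p'<kq'$ and $2n\ge k(k+3)/2-1$;
\item $\binom k2p'\le q<kp$ and $2n\ge3k-2$.
\end{enumerate}
\end{theorem}

On $\C$, then, the Muckenhoupt condition characterizes boundedness exactly when $p<q$. On $\C^2$ it does so when $\max\{q/p,p'/q'\}>2$, and it does not when this maximum is less than $2$. By (3), the number $n$ in Theorem \ref{main1} can never be replaced by one smaller than $\lfloor(2n+2)/3\rfloor$. We have not decided the boundary case on $\C^2$, or the exact range for $n\ge3$.

By (1), the condition can work for $p=q$ only under some hypothesis on the measures. Our last theorem gives two such hypotheses, valid in every dimension.

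\begin{theorem}\label{main4}
Let $\sigma$ be any measure on $\C^n$.
\begin{enumerate}
\item If $p\le\min\{q,q'\}$ and $d\omega=w\,dv$ with $e^{-\frac{q\alpha}2|z|^2}w$ log-concave, then $\|\cP^+_\sigma\|\asymp\sA\asymp\sB$.
\item Let $p\le q$. Suppose that the measures $G_u^qd\omega$ are finite and that, after normalization, their covariance matrices lie between two fixed positive multiples of the identity. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $\cP_\sigma$ is bounded;
\item[(b)] $\cP^+_\sigma$ is bounded;
\item[(c)] $\sA<\infty$;
\item[(d)] $\sup_z\int_{Q_1(z)}\|G_u\|^{p'}_{L^q(\omega)}d\sigma(u)<\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (2) contains Theorem \ref{chen}; see Remark \ref{doubling}. Part (1) rests on Lemma \ref{hilbert}, which also gives, for arbitrary weights,
$$\|P_\alpha\|_{L^2_{\alpha,\rho}\to L^2_{\alpha,w}}\le8^n\sup_{z,u}\Big(\frac{w(z)}{\rho(u)}\Big)^{1/2}e^{-\frac\alpha2|z-u|^2}.$$

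\begin{example}
Let $p=q=2$, $\rho=e^{-a|z|^2}$ and $w=e^{-b|z|^2}$ with $a,b>0$. The cube condition holds whenever $a<b$. Since $\|G_u\|^2_{L^2(\omega)}$ is a constant multiple of $e^{-\alpha b|u|^2/(\alpha+b)}$, Theorem \ref{main4}(2) shows that $P_\alpha$ is bounded exactly when $a\le\alpha b/(\alpha+b)$. This accounts for the example $a=\alpha$, $b=4\alpha$ in \cite{Ch}.
\end{example}

We prove Theorem \ref{main1} as a theorem on the Laplace transform in $\R^d$. For that operator, Bloom \cite{Bl} found a characterization on the half-line when one weight is doubling, and Rakotondratsimba \cite{Ra} treated classes of weights on the quadrant. The closest published results for arbitrary weights that we know concern the two-dimensional Hardy operator. These are Sawyer's theorem \cite{Sa}, and the result of Stepanov and Ushakova \cite{SU} that a single Muckenhoupt condition suffices when $p<q$.

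Section \ref{pre} contains preliminaries. Theorems \ref{main1}, \ref{main2}, \ref{main3} and \ref{main4} are proved in Sections \ref{bdd}, \ref{cpt}, \ref{sharp} and \ref{diag}, respectively.

{\it Notation.} We write $X\lesssim Y$ if $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Unless stated otherwise, $C$ depends only on the dimension and the exponents. We put $e_x(y)=e^{x\cdot y}$. The Legendre transform of $F$ is $F^*(x)=\sup_y(x\cdot y-F(y))$.

\section{Preliminaries}\label{pre}

Set $d=2n$, $x=\sqrt\alpha z$ and $y=\sqrt\alpha u$. Then $G_z(u)=e^{-|x|^2/2}e^{x\cdot y}e^{-|y|^2/2}$. After replacing the measures by $e^{-p'|y|^2/2}d\sigma$ and $e^{-q|x|^2/2}d\omega$, the operator $\cP^+_\sigma$ becomes
$$\cL_\sigma f(x)=\int_{\R^d}e^{x\cdot y}f(y)d\sigma(y).$$
The operator $\cP_\sigma$ has the additional factor $e^{iJx\cdot y}$ in its kernel, for an orthogonal matrix $J$. We use this normalization from now on and allow any $d\ge1$. Define convex functions with values in $(-\infty,\infty]$ by
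$$S(x)=\log\|e_x\|_{L^{p'}(\sigma)},\qquad W(y)=\log\|e_y\|_{L^q(\omega)}.$$
Then $\sB$ is the least constant with $S\le W^*+\log\sB$, and
$$\sA=\sup_{a,b,E}e^{-a\cdot b}\|e_b\chi_{a+E}\|_{L^q(\omega)}\|e_a\chi_{b+E^\circ}\|_{L^{p'}(\sigma)},$$
where $E^\circ$ is now the usual polar. Both constants decrease when the measures decrease.

The symmetry in the next lemma is an instance of Toland's duality \cite{To}.

\begin{lemma}\label{affine}
\begin{enumerate}
\item If $\omega$ has compact support, and $\ell$ is affine with $\ell\le S$ on the convex hull of that support, then $\|e^\ell\|_{L^q(\omega)}\le\sB$.
\item For all measures, $\sB=\sup\{\|e^\ell\|_{L^q(\omega)}:\ell\text{ affine},\ \ell\le S\}$. Moreover, $\sB$ is unchanged when $(\sigma,p')$ and $(\omega,q)$ are interchanged.
\item $\sB$ is countably subadditive in each measure, and it is the supremum of its values on restrictions of the measures to compact sets.
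\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a$ be the barycenter of $e^{q\ell}d\omega$. Jensen's inequality gives
$$W(y)\ge\log\|e^\ell\|_{L^q(\omega)}+a\cdot y-\ell(a),\qquad y\in\R^d.$$
Hence
$$\ell(a)\le S(a)\le W^*(a)+\log\sB\le\ell(a)-\log\|e^\ell\|_{L^q(\omega)}+\log\sB.$$

(2) Call the supremum $\sB'$. By (1) and monotone convergence, $\sB'\le\sB$. The largest affine minorant of $S$ with slope $y$, if there is one, is $x\cdot y-S^*(y)$. So $\sB'$ is the least constant with $W\le S^*+\log\sB'$, which is the constant $\sB$ of the interchanged pair. Interchanging once more gives $\sB\le\sB'$.

(3) The assertions for $\omega$ follow from the formula in (2), and those for $\sigma$ follow by symmetry.
\end{proof}

\begin{lemma}\label{nec}
We have $\sB\le\|\cL_\sigma\|$. If the measures have compact support, then
\begin{equation}\label{tangent}
\log\sB=\sup_{a\in\R^d}\big[S(a)-a\cdot\nabla S(a)+W(\nabla S(a))\big].
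\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{affine}(3) we may assume that the supports are compact. Let $b=\nabla S(a)$, which is the barycenter of $e_a^{p'}d\sigma$, and let $\ell(x)=S(a)+(x-a)\cdot b$. The bracket in \eqref{tangent} equals $\log\|e^\ell\|_{L^q(\omega)}$. It is at most $\log\sB$ because $\ell\le S$, and it is at least $S(a)-W^*(a)$. This proves \eqref{tangent}. For $f=e_a^{p'-1}$, Jensen's inequality gives
$$\cL_\sigma f(x)\ge e^{p'S(a)+(x-a)\cdot b}=\|f\|_{L^p(\sigma)}e^{\ell(x)}.$$
Thus $\|e^\ell\|_{L^q(\omega)}\le\|\cL_\sigma\|$.
\end{proof}

\begin{proposition}\label{AB}
For all exponents and all measures, $\sA\asymp\sB$.
\end{proposition}
\begin{proof}
If $x\in a+E$ and $y\in b+E^\circ$, then $x\cdot y\ge a\cdot y+(x-a)\cdot b-1$. Therefore
$$S(x)\ge(x-a)\cdot b-1+\log\|e_a\chi_{b+E^\circ}\|_{L^{p'}(\sigma)},\qquad x\in a+E.$$
Lemma \ref{affine}(1), applied to $\chi_{a+E}\,\omega$, gives $\sA\le e\sB$.

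For the converse we may assume that the supports are compact. Put
$$\Theta(a,b)=\nabla W(b)\cdot\nabla S(a)+\big(W(b)-b\cdot\nabla W(b)\big)+\big(S(a)-a\cdot\nabla S(a)\big).$$
By convexity, $\Theta(a,b)\le\Theta(a,\nabla S(a))$ and $\Theta(a,b)\le\Theta(\nabla W(b),b)$. So $\sup\Theta=\log\sB$ by \eqref{tangent}. Since the gradients are bounded, the supremum is attained, say at $(a_0,b_0)$.

Let $b=\nabla S(a_0)$ and $a=\nabla W(b)$. Then $(a_0,b)$ and $(a,b)$ are also maximizers. The equality $\Theta(a_0,b)=\Theta(a,b)$ says that the tangent plane to $S$ at $a_0$ touches $S$ at $a$. Hence $\nabla S(a)=b$, and
\begin{equation}\label{opt}
\log\sB=S(a)+W(b)-a\cdot b.
\end{equation}
Let $U=\nabla^2W(b)$ and $V=\nabla^2S(a)$. Taylor's formula gives
$$\Theta(a+t\xi,b+t\eta)=\Theta(a,b)+t^2\big(U\eta\cdot V\xi-\tfrac12\eta\cdot U\eta-\tfrac12\xi\cdot V\xi\big)+O(t^3).$$
Taking $\xi=U\eta$, we get $UVU\le U$, and so $U^{1/2}VU^{1/2}\le I$. Choose $\epsilon>0$ so small that $R=(U+\epsilon I)^{1/2}$ satisfies $RVR\le2I$.

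Let $\kappa$ and $\kappa'$ be the normalizations of $e_b^qd\omega$ and $e_a^{p'}d\sigma$. They have barycenters $a$ and $b$, and covariances $U/q$ and $V/p'$. For $E=\{x:|R^{-1}x|^2\le2d\}$, Chebyshev's inequality gives
$$\kappa(a+E)\ge1/2,\qquad\kappa'(b+3dE^\circ)\ge1/2.$$
Covering $b+3dE^\circ$ by boundedly many translates of $E^\circ$, we find $b'\in b+3dE^\circ$ with $\kappa'(b'+E^\circ)\gtrsim1$. On $a+E$ we have $|(x-a)\cdot(b'-b)|\le3d$. The triple $(a,b',E)$ and \eqref{opt} now yield $\sA\gtrsim\sB$.
\end{proof}

We need two results from discrete geometry. The first is due to Clarkson and Shor, who derived it from McMullen's upper bound theorem \cite{Mc}.

\begin{lemma}[\cite{CS}]\label{ksets}
Let $X$ be a set of $N$ points in general position in $\R^D$. The number of $k$-element sets of the form $X\cap H$, with $H$ a half-space, is at most $C(D,k)N^{\lfloor D/2\rfloor}$.
\end{lemma}

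The second is B\'ar\'any's selection theorem \cite{Ba}, in the form due to Gromov; see \cite{Ka}.

\begin{lemma}\label{select}
For every absolutely continuous probability measure on $\R^D$, some point lies in the convex hull of $D+1$ independent random points with probability at least $1/(D+1)!$.
\end{lemma}

\section{Weighted boundedness}\label{bdd}

Let $m$ be a probability measure on $\R^D$. The depth of a point is the infimum of $m(H)$ over the closed half-spaces $H$ containing it. Put $c_D=1/((D+1)(D+1)!)$. The next lemma is a randomized variant of the Mnet theorem of Mustafa and Ray \cite{MR}; see also \cite{DGM}.

\begin{lemma}\label{net}
Let $m$ be absolutely continuous, and let $X$ consist of $N\ge D+1$ independent random points with law $m$. Let $\mathcal F$ be the family of all $(D+1)$-element sets $X\cap H$, with $H$ a closed half-space, whose convex hull contains a point of depth at least $c_D/N$. Then:
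\begin{enumerate}
\item $\#\mathcal F\lesssim N^{\lfloor D/2\rfloor}$ almost surely;
\item $\mathbb P(X\cap H\in\mathcal F)\gtrsim1$ for every closed half-space $H$ with $m(H)=1/N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sample is almost surely in general position, so (1) follows from Lemma \ref{ksets}. For (2), the probability that $H$ contains exactly $D+1$ sample points is
$$\binom N{D+1}N^{-D-1}\Big(1-\frac1N\Big)^{N-D-1}\ge\frac1{e(D+1)^{D+1}}.$$
Given this event, those points are independent with law $m_H=N\chi_Hm$. Let $\zeta$ be the point supplied by Lemma \ref{select} for $m_H$. A half-space containing $\zeta$ contains a vertex of each simplex containing $\zeta$, so its $m_H$-measure is at least $c_D$. Thus $\zeta$ has $m$-depth at least $c_D/N$. With conditional probability at least $1/(D+1)!$ it lies in the convex hull of $X\cap H$.
\end{proof}

Theorem \ref{main1} is the case $d=2n$ of the following result.

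\begin{theorem}\label{laplace}
Let $\sigma,\omega$ be measures on $\R^d$, and let $\nu=\lceil d/2\rceil$. If $q>\nu p$ or $p'>\nu q'$, then $\|\cL_\sigma\|\asymp\sA\asymp\sB$.
\end{theorem}
\begin{proof}
By Lemma \ref{nec} and Proposition \ref{AB}, it remains to prove $\|\cL_\sigma\|\lesssim\sB$. The adjoint of $\cL_\sigma$ is $\cL_\omega:L^{q'}(\omega)\to L^{p'}(\sigma)$, and it has the same constant $\sB$. So we may assume that $q>\nu p$. We may also assume that $\omega$ has compact support, with convex hull $K$.

Let $D=d+1$, so that $\lfloor D/2\rfloor=\nu$. For $\zeta=(y,h)\in\R^d\times\R$ put $\ell_\zeta(x)=x\cdot y-h$. This expression is affine in $x$ and linear in $\zeta$.

Fix $f\ge0$ with $\|f\|_{L^p(\sigma)}=1$, and let $Y$ be a random point with law $f^pd\sigma$. Let $m$ be the law of
$$\big(Y,(p-1)\log f(Y)\big)+\xi,$$
where $\xi$ is independent of $Y$ and uniform in a ball of $\R^D$ so small that $|\ell_\xi|\le1$ on $K$. Then $m$ is absolutely continuous. Since $p'(p-1)=p$, for $x\in K$ we have
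\begin{equation}\label{lift}
\cL_\sigma f(x)\le e\int e^{\ell_\zeta(x)}dm(\zeta),\qquad\int e^{p'\ell_\zeta(x)}dm(\zeta)\le e^{p'}e^{p'S(x)}.
\end{equation}

For $j\ge0$ let $N_j=2^j(D+1)$. For $x\in K$ choose $t_j(x)$ so that the half-space
$$H_j(x)=\{\zeta:\ell_\zeta(x)\ge t_j(x)\}$$
has measure $1/N_j$. Splitting the first integral in \eqref{lift} at these levels gives
\begin{equation}\label{levels}
\cL_\sigma f(x)\le e\sum_{j\ge0}2^{-j}e^{t_j(x)}.
\end{equation}

Suppose that $\zeta$ has depth at least $c_D/N_j$. For each $x\in K$, the half-space $\{\zeta':\ell_{\zeta'}(x)\ge\ell_\zeta(x)\}$ contains $\zeta$. Chebyshev's inequality and \eqref{lift} therefore give
$$\ell_\zeta(x)\le S(x)+1+\frac1{p'}\log\frac{N_j}{c_D},\qquad x\in K.$$
By Lemma \ref{affine}(1),
\begin{equation}\label{deep}
\|e^{\ell_\zeta}\|_{L^q(\omega)}\lesssim2^{j/p'}\sB.
\end{equation}

Let $\mathcal F_j$ be the random family of Lemma \ref{net} with $N=N_j$, and set
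$$\Gamma_j(x)=\mathbb E\sum_{\Sigma\in\mathcal F_j}\ \min_{\zeta\in\Sigma}e^{q\ell_\zeta(x)}.$$
On the event that the sample meets $H_j(x)$ in a member of $\mathcal F_j$, the sum is at least $e^{qt_j(x)}$. Lemma \ref{net}(2) thus gives $e^{qt_j(x)}\lesssim\Gamma_j(x)$.

On the other hand, the convex hull of each $\Sigma\in\mathcal F_j$ contains a point $\zeta_\Sigma$ satisfying \eqref{deep}. By linearity in $\zeta$, we have $\min_{\zeta\in\Sigma}\ell_\zeta\le\ell_{\zeta_\Sigma}$ everywhere. Lemma \ref{net}(1) and Fubini's theorem give
$$\int\Gamma_j\,d\omega\lesssim2^{j\nu}\,2^{jq/p'}\,\sB^q.$$
Inserting these two estimates in \eqref{levels}, we obtain
$$\|\cL_\sigma f\|_{L^q(\omega)}\lesssim\sum_{j\ge0}2^{-j}\|\Gamma_j^{1/q}\|_{L^q(\omega)}\lesssim\sB\sum_{j\ge0}2^{j(\nu/q-1/p)}.$$
The series converges because $q>\nu p$.
\end{proof}

\begin{remark}\label{vector}
The norm $\|\cP^+_\sigma\|$ is the supremum of the norms of $\cP_\sigma$ on functions with values in a Banach space. One inequality is clear. For the other, take a dense sequence $\{z_j\}$ and a bounded, compactly supported $f\ge0$, and put $f_j(u)=f(u)e^{-i\alpha\operatorname{Im}\langle z_j,u\rangle}$. Then $\max_{j\le N}|\cP_\sigma f_j|$ increases to $\cP^+_\sigma f$.

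For scalar functions, $\sA<\infty$ need not be necessary. In the normalization of Section \ref{pre}, take $\sigma$ and $\omega$ to be length on the real and imaginary axes of $\C$. Then $\cP_\sigma$ is the Fourier transform, which is bounded for $q=p'\ge2$, while $\sA=\infty$.
\end{remark}

\section{Weighted compactness}\label{cpt}

\begin{proof}[Proof of Theorem \ref{main2}]
The functions $S$ and $W$ are finite, and hence continuous. The condition in the theorem reads $S(x)-W^*(x)\to-\infty$ as $|x|\to\infty$.

Assume that it holds. Let $W_R$ be the function $W$ associated with $\chi_{\{|x|>R\}}\omega$. Then $W_R^*\ge\max\{W^*,-W_R(0)\}$, and $W_R(0)\to-\infty$. Since $S$ is locally bounded, it follows that $\sup(S-W_R^*)\to-\infty$. By Theorem \ref{laplace}, $\|\chi_{\{|x|>R\}}\cL_\sigma\|\to0$. The map $x\mapsto e_x$ is continuous into $L^{p'}(\sigma)$, so $\chi_{\{|x|\le R\}}\cL_\sigma$ is compact by the Arzel\`a--Ascoli theorem. Hence $\cL_\sigma$ is compact.

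Conversely, let $\cL_\sigma$ be compact. Its adjoint is compact, and $\chi_{\{|y|>R\}}\to0$ strongly on $L^{p'}(\sigma)$. So $\epsilon_R:=\|\cL_\sigma\chi_{\{|y|>R\}}\|\to0$. Lemma \ref{nec}, applied to $\chi_{\{|y|>R\}}\sigma$, gives
$$e^{S(x)}\le e^{R|x|+S(0)}+\epsilon_Re^{W^*(x)}.$$
Also $W^*(x)\ge(R+1)|x|-\max_{|y|\le R+1}W(y)$. Therefore
$$\limsup_{|x|\to\infty}e^{S(x)-W^*(x)}\le\epsilon_R$$
for every $R$.
\end{proof}

\section{Sharpness of the range of exponents}\label{sharp}

The examples for parts (2) and (3) of Theorem \ref{main3} are thickened Radon transforms. The region in (2) is the interior of the Oberlin--Stein triangle for the Radon transform in $\R^k$ \cite{OS}.

We estimate $\sB$ by means of the entropy $h(\varrho)=-\int\varrho\log\varrho$ of a probability density. Recall Gibbs' inequality: $h(\varrho)\le-\int\varrho\log\gamma$ for every probability density $\gamma$. With $\gamma$ Gaussian it gives $e^{2h(\varrho)}\lesssim\det\operatorname{Cov}(\varrho)$.

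Consider a kernel
\begin{equation}\label{kernel}
K(\xi,\eta)=g_1(\xi)g_2(\eta)e^{x(\xi)\cdot y(\eta)}.
\end{equation}
Here $\xi$ ranges over a compact space with a finite measure $\omega_0$, and $\eta$ over a box with Lebesgue measure. The functions $g_1,g_2$ are positive and continuous, and $x(\cdot),y(\cdot)$ are continuous injections into $\R^d$. Let $\omega$ and $\sigma$ be the images of $g_1^qd\omega_0$ and $g_2^{p'}d\eta$.

\begin{lemma}\label{entropy}
The norm $\|\cL_\sigma\|$ equals that of the integral operator with kernel $K$ from $L^p(d\eta)$ to $L^q(\omega_0)$. Moreover,
$$\sB\le\sup_\varrho\ e^{h(\varrho)/p'}\Big\|\exp\int\varrho(\eta)\log K(\cdot,\eta)\,d\eta\Big\|_{L^q(\omega_0)},$$
where $\varrho$ ranges over positive continuous probability densities on the box.
\end{lemma}
\begin{proof}
The first assertion follows by substituting $g_2^{p'-1}f$ for the function on the box. Given $a\in\R^d$, let $\varrho=g_2^{p'}e^{p'(a\cdot y(\eta)-S(a))}$ and $b=\nabla S(a)=\int y(\eta)\varrho(\eta)d\eta$. Then
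$$h(\varrho)/p'=S(a)-a\cdot b-\int\varrho\log g_2,$$
and the logarithm of the $L^q(\omega_0)$-norm is $W(b)+\int\varrho\log g_2$. Now use \eqref{tangent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
If $q<p$, take $\sigma=\omega=dv$ in the original normalization. Then $\sB<\infty$, but a nonzero convolution operator cannot map $L^p$ to $L^q$.

In the other cases it suffices to find compactly supported measures for which $\|\cL_\sigma\|/\sB$ is arbitrarily large. Indeed, after multiplying by constants we then have pairs $(\sigma_j,\omega_j)$ with $\sB\le2^{-j}$ and norm at least $j$. In the original normalization, both quantities are invariant under a simultaneous translation of the two measures. Translate the pairs so far apart that their union is locally finite and
$$\sum_{i\ne j}\|\cP^+_{\sigma_i}\|_{L^p(\sigma_i)\to L^q(\omega_j)}\le1.$$
By Lemmas \ref{affine}(3) and \ref{nec}, the pair $(\sum\sigma_j,\sum\omega_j)$ has $\sB\le2$, and its operator is unbounded. Note also that a kernel of the form \eqref{kernel} in $\R^d$ has that form in every higher dimension.

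\smallskip
{\it Case} (1) {\it with} $p=q$. Let $\eta=t\in[0,1]$. Let $\xi=(c,j)\in[0,1]\times\{1,\dots,N\}$, and let $\omega_0$ be $2^{jp}dc$ on the $j$-th interval. The kernel $K=e^{-4^j(t-c)^2}$ has the form \eqref{kernel} with $y=(t,t^2)$. Since $\int K\,dt\gtrsim2^{-j}$, the norm is $\gtrsim N^{1/p}$.

If $\varrho$ has mean $\bar t$ and variance $\tau^2$, then $e^{h(\varrho)}\lesssim\tau$, and the $p$-th power of the norm in Lemma \ref{entropy} is
$$\sum_j2^{jp}\int_0^1e^{-p4^j((\bar t-c)^2+\tau^2)}dc\lesssim\sum_j2^{j(p-1)}e^{-p4^j\tau^2}\lesssim\tau^{1-p}.$$
Hence $\sB\lesssim1$.

\smallskip
{\it Cases} (2) {\it and} (3). Case (2) is symmetric under duality, so there we may assume that $q\ge p'$. Define a $k$-dimensional space $\mathcal V$ of polynomials in $t\in[0,1]^l$, and a number $\lambda$, as follows.
\begin{itemize}
\item In case (2), $l=k-1$, $\mathcal V$ consists of the affine functions, and $\lambda=1$.
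\item In case (3), $l=1$, $\mathcal V$ consists of the polynomials of degree less than $k$, and $\lambda=\binom k2$.
\end{itemize}
In both cases $\lambda p'\le q<kp$.

Let $\xi=P$ range over the elements of $\mathcal V$ with coefficients in $[0,1]$, and let $\omega_0$ be Lebesgue measure on the coefficients. Let $\eta=(t,s)\in[0,1]^l\times[-k-1,k+1]$. For $0<\delta<1$ put
$$K(P,(t,s))=\exp\big(-\delta^{-2}(s-P(t))^2\big).$$
Expand the square. The terms involving both $P$ and $(t,s)$ are $k$ terms from $sP(t)$, and one term for each nonconstant monomial of $P(t)^2$. So $K$ has the form \eqref{kernel}, with $d=k(k+3)/2-1$ in case (2) and $d=3k-2$ in case (3). Testing on the constant function gives $\|\cL_\sigma\|\gtrsim\delta$.

Let $\varrho$ be a density as in Lemma \ref{entropy}, and let $\varrho_0$ be its $t$-marginal. Then $h_0:=h(\varrho_0)\le0$. Let $P_0\in\mathcal V$ minimize $\int(s-P(t))^2\varrho$, with minimum $\tau^2$. Let $M$ be the Gram matrix in $L^2(\varrho_0)$ of the monomials spanning $\mathcal V$. Since
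$$\int(s-P(t))^2\varrho=\tau^2+\|P-P_0\|^2_{L^2(\varrho_0)},$$
a Gaussian integration bounds the norm in Lemma \ref{entropy} by
$$Ce^{-\tau^2/\delta^2}\delta^{k/q}(\det M)^{-1/(2q)}.$$
Gibbs' inequality, with $\gamma$ equal to $\varrho_0(t)$ times a Gaussian of variance $\tau^2$ in $s-P_0(t)$, gives $e^{h(\varrho)}\lesssim\tau e^{h_0}$.

We claim that
\begin{equation}\label{gram}
\det M\gtrsim e^{2\lambda h_0}.
\end{equation}
In case (2) this holds because $\det M=\det\operatorname{Cov}(\varrho_0)$. In case (3) we have $\det M=\prod_{i=1}^{k-1}r_i^2$, where $r_i$ is the norm in $L^2(\varrho_0)$ of the monic orthogonal polynomial $R_i$ of degree $i$. The set $\{|R_i|\le r\}$ has length at most $2ir^{1/i}$, so $\int_\R e^{-R_i^2/r_i^2}dt\lesssim r_i^{1/i}$. Gibbs' inequality, with $\gamma$ proportional to this integrand, gives $r_i\gtrsim e^{ih_0}$. This proves \eqref{gram}.

Combining these estimates, and using $h_0\le0$ and $q\ge\lambda p'$, we get
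$$\sB\lesssim\sup_{\tau>0,\ h_0\le0}\tau^{1/p'}e^{-\tau^2/\delta^2}\delta^{k/q}e^{h_0(1/p'-\lambda/q)}\lesssim\delta^{1/p'+k/q}.$$
Hence $\|\cL_\sigma\|/\sB\gtrsim\delta^{1/p-k/q}$. This tends to infinity as $\delta\to0$, because $q<kp$.
\end{proof}

\section{Weighted boundedness on the diagonal}\label{diag}

We begin with an inequality of Hilbert type. In higher dimensions it follows from the one-dimensional case by the classical device of partial Legendre transforms.

\begin{lemma}\label{hilbert}
Let $g_1,g_2\ge0$ be measurable functions on $\R^d$ such that
$$K(x,y):=g_1(x)g_2(y)e^{x\cdot y}\le1$$
almost everywhere. Then the integral operator with kernel $K$ has norm at most $(8\pi)^{d/2}$ on $L^2(\R^d)$.
\end{lemma}
\begin{proof}
We may assume that $g_2$ is bounded, compactly supported and not null.

Let $d=1$ and $\Phi(x)=\log\|e_xg_2\|_\infty$. Then $g_1\le e^{-\Phi}$ and $g_2\le e^{-\Phi^*}$ almost everywhere. Thus
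$$K\le\int_0^\infty e^{-t}\chi_{\{\Delta\le t\}}dt,\qquad\Delta(x,y):=\Phi(x)+\Phi^*(y)-xy\ge0.$$
Fix $t$ and intersect $\{\Delta\le t\}$ with a bounded square. The sections of this set, $I_y$ in the variable $x$ and $J_x$ in the variable $y$, are intervals. If $x,x'\in I_y\cap I_{y'}$, then
$$|x-x'||y-y'|=|\Delta(x,y)+\Delta(x',y')-\Delta(x,y')-\Delta(x',y)|\le2t.$$
If $x\in I_y$ and $|J_x|>r$, then $J_x$ contains $y+r/2$ or $y-r/2$. So these points $x$ form a set of measure at most $\min\{|I_y|,8t/r\}$. Integrating in $r$,
$$\int_{I_y}|J_x|^{1/2}dx\le2\sqrt{8t}\,|I_y|^{1/2}.$$
The same holds with the variables interchanged. By Schur's test, the kernel $\chi_{\{\Delta\le t\}}$ has norm at most $2\sqrt{8t}$. Integration in $t$ gives $\sqrt{8\pi}$.

For $d>1$ write $x=(x_1,x')$ and $y=(y_1,y')$, and put $g(x_1,y')=\|e_{x_1}g_2(\cdot,y')\|_\infty$. By the case $d=1$,
$$\int e^{x_1y_1}g_2(y)f(y)dy_1=g(x_1,y')f_1(x_1,y'),\qquad\|f_1\|_2\le\sqrt{8\pi}\,\|f\|_2.$$
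For almost every $x_1$ we have $g_1(x_1,x')g(x_1,y')e^{x'\cdot y'}\le1$ almost everywhere. Induction on $d$ finishes the proof.
\end{proof}

After a dilation, the case $d=2n$ is the bound for $P_\alpha$ stated in the introduction.

In the rest of the section, $\kappa_y$ is the normalization of $e_y^qd\omega$. Its barycenter is $\nabla W(y)$ and its covariance is $\nabla^2W(y)/q$. We write $\ell_y$ for the tangent plane to $W$ at $y$. The interchanged form of Lemma \ref{affine}(2) gives
\begin{equation}\label{dualtest}
\|e^{\ell_y}\|_{L^{p'}(\sigma)}\le\sB.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main4}(1)]
We have $d\omega=e^{-q\Phi}dx$ with $\Phi$ convex. Restricting $\omega$ to a large ball, we may assume that $\Phi=\infty$ outside it. Let
$$\mathcal Kh(y)=\int e^{x\cdot y-\Phi(x)-\Phi^*(y)}h(x)dx,\qquad V=\mathcal K1.$$

We use the following standard facts \cite{BGVV}: a log-concave probability density on $\R^d$ with mean $0$ and covariance $I$ has supremum comparable to $1$, and it is at most $Ce^{-c|x|}$. Also, if $\Delta$ is convex with infimum $0$, then $\int e^{-q\Delta}\asymp\int e^{-\Delta}$, by dilation. The density of $\kappa_y$ has supremum $e^{q(\Phi^*(y)-W(y))}$. Hence
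\begin{equation}\label{volume}
V\asymp e^{q(W-\Phi^*)}\asymp(\det\nabla^2W)^{1/2}.
\end{equation}

Let $E_y=\{y+\xi:\xi\cdot\nabla^2W(y)\xi\le r^2\}$, with $r=r(d,q)$ small. By the exponential decay, passing from $\kappa_y$ to $\kappa_{y'}$ with $y'\in E_y$ changes the moments of order at most two by $O(r)$, in coordinates where $\kappa_y$ has mean $0$ and covariance $I$. So $\nabla^2W\asymp\nabla^2W(y)$ on $E_y$. It follows that, for all $y',y''\in E_y$,
\begin{equation}\label{cell}
|E_y|V(y')\asymp1,\qquad|W(y'')-\ell_{y'}(y'')|\lesssim1.
\end{equation}

Let $g\ge0$ have norm one in $L^{q'}(\omega)$. Put $F=e^{-W}\cL_\omega g$ and $h=ge^{-(q-1)\Phi}$. Then $\|h\|_{L^{q'}(dx)}=1$, and $F\le1$ by H\"older's inequality. By \eqref{volume}, $F\asymp V^{-1/q}\mathcal Kh$. By Lemma \ref{hilbert}, $\mathcal K$ is bounded on $L^2(\R^d)$. We interpolate in two ways.
\begin{itemize}
\item If $q\ge2$, we use $\mathcal K:L^1\to L^\infty$ and obtain $\int(\mathcal Kh)^qdy\lesssim1$.
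\item If $q\le2$, we use that $V^{-1}\mathcal K$ maps $L^2$ to $L^2(V^2dy)$ and $L^\infty$ to $L^\infty$. This gives $\int(\mathcal Kh)^{q'}V^{2-q'}dy\lesssim1$.
\end{itemize}
In either case $\int F^{\max\{q,q'\}}Vdy\lesssim1$. Since $F\le1$ and $p'\ge\max\{q,q'\}$, we get $\int F^{p'}Vdy\lesssim1$.

The function $(e^{-\ell_y}\cL_\omega g)^{p'}$ is convex, so its value at $y$ is at most its average over $E_y$. By \eqref{cell}, $F(y)^{p'}\lesssim\int_{E_y}F^{p'}Vdy'$. Therefore
$$\int(\cL_\omega g)^{p'}d\sigma\lesssim\int F(y')^{p'}V(y')\int_{\{y:\,y'\in E_y\}}e^{p'W(y)}d\sigma(y)\,dy'.$$
By \eqref{cell} and \eqref{dualtest}, the inner integral is $\lesssim\|e^{\ell_{y'}}\|^{p'}_{L^{p'}(\sigma)}\le\sB^{p'}$. Thus $\|\cL_\sigma\|\lesssim\sB$. Lemma \ref{nec} and Proposition \ref{AB} give the remaining estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}(2)]
Here the constants may also depend on $\omega$. The hypothesis is $\nabla^2W\asymp I$. Condition (d) says that $e^{p'W}d\sigma$ gives uniformly bounded mass to balls of some, equivalently any, fixed radius. Clearly (b) implies (a), and it implies (c) by Lemma \ref{nec} and Proposition \ref{AB}. Since $W-\ell_b$ is bounded on the unit ball about $b$, uniformly in $b$, (c) implies (d) by \eqref{dualtest}.

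Assume (a). Fix $b$, and put $a=\nabla W(b)$ and $g(x)=e^{(q-1)x\cdot b-iJx\cdot b}$. Then $\|g\|_{L^{q'}(\omega)}=e^{(q-1)W(b)}$. The transpose of $\cP_\sigma$, applied to $g$ and evaluated at $b+\xi$, has modulus
$$e^{qW(b)+a\cdot\xi}\Big|\int e^{(x-a)\cdot\xi+iJ(x-a)\cdot\xi}d\kappa_b(x)\Big|.$$
The bound on $\nabla^2W$ gives $\int e^{(x-a)\cdot\xi}d\kappa_b\le e^{C|\xi|^2}$ for all $\xi$. Hence $\int e^{|x-a|}d\kappa_b\lesssim1$, and the integral in the display is $1+O(|\xi|)$ for small $\xi$, uniformly in $b$. So the modulus is $\gtrsim e^{W(b+\xi)}\|g\|_{L^{q'}(\omega)}$ on a ball of fixed radius. This proves (d).

Finally, assume (d). Let $\Upsilon$ be the inverse of $\nabla W$. Then
\begin{equation}\label{gauss}
-C|y-\Upsilon(x)|^2\le x\cdot y-W(y)-W^*(x)\le-c|y-\Upsilon(x)|^2.
\end{equation}
By the left inequality, for every $b$,
$$\int_{\{|\Upsilon(x)-b|\le1\}}e^{qW^*}d\omega\lesssim\int e^{q(x\cdot b-W(b))}d\omega=1.$$
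By the right inequality, it suffices to bound the kernel $e^{-c|y-\Upsilon(x)|^2}$ from $L^p(e^{p'W}d\sigma)$ to $L^q(e^{qW^*}d\omega)$. The last estimate and (d) show that every positive power of this kernel has uniformly bounded integrals in each variable. Since $p\le q$, Young's inequality for integral operators gives (b).
\end{proof}

\begin{remark}\label{doubling}
Let $w$ be $r$-doubling. Chaining cubes gives $w(Q_r(z))\le C^{1+|z-u|}w(Q_r(u))$. Hence $\|G_u\|^q_{L^q(\omega)}\asymp w(Q_r(u))$, and the normalization of $G_u^qw\,dv$ has uniformly bounded second moment about $u$. It also gives mass bounded below to each of $Q_r(u)$ and $Q_r(u+4nr\xi)$, for every unit vector $\xi$. So its variance in each direction is bounded below. Thus Theorem \ref{main4}(2) applies, and for $p=q$ condition (d) is the condition of Theorem \ref{chen}.
\end{remark}

\end{document}
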